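\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\title{Killing characteristic classes by cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}
\begin{abstract}
We prove that every closed manifold is cobordant to one on which each numerically trivial polynomial in the Stiefel--Whitney classes has square zero. More precisely, if all Stiefel--Whitney numbers of $M$ divisible by $c^2$ vanish, then $M$ is cobordant to a manifold with $c^2=0$. This holds in all dimensions, and for any set of squares at once. We also show that the class $c$ itself cannot always be killed when the numbers divisible by $c$ vanish. Papastavridis, answering a question of Wall, showed that a class of degree $k$ can be killed on manifolds of dimension less than $2k$. We give counterexamples of dimension $2k+682$ for infinitely many $k$.
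\end{abstract}

\maketitle

\section{Introduction and summary of results}

\subsection{Characteristic classes and characteristic numbers}
Let $M$ be a closed smooth manifold, and let $c$ be a homogeneous polynomial in the Stiefel--Whitney classes. We call $c$ {\em numerically trivial on $M$} if every Stiefel--Whitney number of $M$ of the form $(cu)[M]$ is zero. This property depends only on the unoriented cobordism class of $M$. It is therefore necessary for $M$ to be cobordant to a manifold $N$ with $c(N)=0$. One would like to know whether it is sufficient:
\begin{quotation}
\underline{Question.} If $c$ is numerically trivial on $M$, is $M$ cobordant to a manifold on which $c$ vanishes?
\end{quotation}
The same question makes sense for several classes at a time.

\begin{definition}
A set $S$ of characteristic classes {\em can be killed in dimension $n$} if every closed $n$-manifold on which all elements of $S$ are numerically trivial is cobordant to a manifold on which all elements of $S$ vanish.
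\end{definition}

Here is the earlier work that we know of. None of it is needed for our proofs.
\begin{description}
\item[Particular classes] Wall \cite{Wall} proved that each of $w_1$ and $w_1^2$ can be killed in every dimension. Milnor \cite{MilnorSpin} proved that $\{w_1,w_2\}$ can be killed in dimensions $\leq 23$, and Anderson, Brown and Peterson \cite{ABP} removed the restriction on the dimension.
\item[The stable range] Papastavridis \cite{Papastavridis}, answering a question of Wall, proved that any one class of degree $k$ can be killed in dimensions $n<2k$.
\item[Several classes] Stong \cite{Stong65} proved that, for $s\geq 4$, a manifold of dimension $5\cdot 2^s$ with $w_1=w_2=\dots=w_{2^s}=0$ is a boundary. These classes are numerically trivial on the $2^s$-th power of a non-bounding $5$-manifold, so they cannot be killed simultaneously.
\end{description}
As far as we know, the question for one arbitrary class has remained open outside the stable range. We show that the answer is no in general, and that it is always yes after squaring.

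\subsection{Squares can always be killed}

\begin{mainthm}[Theorem \ref{squares thm}]\label{thm A}
Every set of squares of characteristic classes can be killed in every dimension.
\end{mainthm}

The case $c^2=w_1^2$ is a consequence of Wall's theorem. For another example, the Pontryagin class $p_i$ reduces mod $2$ to $w_{2i}^2$. Hence $M$ is cobordant to a manifold whose class $p_i$ is divisible by $2$ if and only if the Stiefel--Whitney numbers of $M$ divisible by $w_{2i}^2$ vanish. Corollary \ref{poincare cor} counts the cobordism classes on which a given set of squares can be made to vanish.

Since Theorem \ref{thm A} handles all squares at once, it provides a single good representative for each cobordism class.

\begin{maincor}[Corollary \ref{representative cor}]\label{cor B}
Every closed manifold $M$ is cobordant to a manifold $N$ with the following properties, for all characteristic classes $c$ and all $h\geq1$:
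\begin{itemize}
\item $c(N)^2=0$ if and only if $c^2$ is numerically trivial on $M$,
\item if $c^h$ is numerically trivial on $M$, then $c(N)^{h+1}=0$.
\end{itemize}
\end{maincor}

The subring of $H^*(N;\F)$ generated by the Stiefel--Whitney classes maps onto the quotient of $H^*(BO;\F)$ by the numerically trivial classes. Corollary \ref{cor B} says that every element of the kernel has square zero. In Quillen's language \cite{Quillen}, this map is a uniform $F$-isomorphism, with an exponent that depends neither on $M$ nor on its dimension.

\subsection{A class that cannot be killed}
Write $s_j\in H^j(BO;\F)$ for the $j$th power sum in the Stiefel--Whitney roots.

\begin{mainthm}[Theorem \ref{counterexample thm}]\label{thm C}
Let $e=0$, or let $e=2^L$ with $L\geq 10$. Let
\[ c=s_{43+e}\,s_{171},\]
a class of degree $k=214+e$. There is a closed manifold of dimension $2k+682$ on which $c$ is numerically trivial, but which is not cobordant to any manifold with $c=0$.
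\end{mainthm}

So the square cannot be removed from Theorem \ref{thm A}, and the range $n<2k$ in the theorem of Papastavridis is optimal up to an additive constant. We have not tried to minimize that constant. We also do not decide whether every individual class $w_k$ can be killed: for such a class, Theorem \ref{thm A} kills $w_k^2$, and Theorem \ref{thm C} says nothing.

\subsection{An algebraic criterion}
Both theorems come from one reduction. Let $\eta\colon\Omega^2S^3\to BO$ be Mahowald's bundle, whose Thom spectrum is $H\F$. We call a characteristic class {\em rigid} if it is unchanged by adding $\eta$ (see Definition \ref{rigid def}). To a set $S$ of characteristic classes we attach two ideals $I_S\subseteq K_S$ of $H^*(BO;\F)$:
\begin{itemize}
\item $I_S$ is generated by $S$ and its images under Steenrod operations,
\item $K_S$ consists of the classes that vanish on every stable vector bundle on which $S$ vanishes.
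\end{itemize}

\begin{mainthm}[Theorem \ref{criterion thm}]\label{thm D}
A set $S$ of rigid classes can be killed in all dimensions $\leq n$ if and only if $I_S$ and $K_S$ agree in degrees $\leq n$.
\end{mainthm}

Squares are rigid, because squaring is zero in the reduced cohomology of $\Omega^2S^3$. For squares the two ideals agree, by a theorem of Gugenheim and May about tori. The class in Theorem \ref{thm C} is rigid as well, but a Massey product makes $K_S$ larger than $I_S$. Each of its two factors can be killed in every dimension, by Proposition \ref{power sum prop}.

The ideal $I_S$ is the usual source of relations among the characteristic numbers of manifolds on which $S$ vanishes; see \cite{HSV} for a recent use. Our theorems say that $I_S$ and the Wu relations give all the relations when $S$ consists of squares, and that they can fail to do so for a single class.

The idea of representing homology classes by manifolds with an $\Omega^2S^3$-structure comes from work on braid orientations and immersions \cite{FCohen,RCohen}. Failure of the Eilenberg--Moore spectral sequence to collapse for the fiber of a product of cohomology classes was first exhibited, to our knowledge, by Schochet \cite{Schochet}.

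\subsection{Conventions}
\begin{itemize}
\item Manifolds are smooth and closed, and need not be connected. Cobordism is unoriented. Homology, cohomology and cochains have coefficients in $\F$.
\item We write $H=H^*(BO)$, and $A$ for the Steenrod algebra. A {\em characteristic class} is a homogeneous element of $H$ of positive degree.
\item From now on we evaluate $z\in H$ on the stable {\em normal} bundle of a manifold. Passing to the tangent bundle is an automorphism of the ring $H$ which commutes with $A$ and fixes every $s_j$. So Theorems \ref{thm A} and \ref{thm C} mean the same thing in both conventions.
\item $Y_S$ denotes $\prod_{c\in S}K(\F,\deg c)$, and $B_S$ denotes the homotopy fiber of the map $BO\to Y_S$ defined by $S$. Thus $K_S$ is the kernel of $H\to H^*(B_S)$.
\end{itemize}

\section{Preliminaries}\label{prelims}
This section collects the known results on which the proofs depend. The new arguments begin in Section \ref{squares section}.

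\subsection{Review of characteristic numbers and power sums}
For a stable bundle $\xi$ over a space $B$, the Pontryagin--Thom theorem identifies $\pi_n$ of the Thom spectrum $B^\xi$ with the cobordism group of $n$-manifolds $N$ equipped with a map $f\colon N\to B$ and an isomorphism of the normal bundle with $f^*\xi$; see \cite{StongBook}. In particular $\pi_*MO$ is the cobordism ring.

Let $U$ be the Thom class, so that $H^*(MO)=HU$. The Hurewicz image $h(M)\in H_n(MO)$ of an $n$-manifold satisfies
\[ \langle zU,h(M)\rangle=z[M].\]
Thom \cite{Thom} proved that $h$ identifies $\pi_nMO$ with the dual of the degree $n$ part of $\F\otimes_A HU$.

\begin{lemma}\label{wu lemma}
If every element of $S$ is numerically trivial on $M$, then so is every element of $I_S$.
\end{lemma}
\begin{proof}
The numerically trivial classes form an ideal, so it suffices to show that this ideal is closed under $\Sq^i$. Let $z$ be numerically trivial. For $u\in H$ and $i>0$, the Cartan formula gives
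\[ (\Sq^iz)\,uU=\Sq^i(zuU)+\sum_{t<i}(\Sq^tz)\,\Sq^{i-t}(uU).\]
The first term pairs trivially with the spherical class $h(M)$. The other terms do so by induction on $i$.
\end{proof}

The power sums $s_j=\sum_r x_r^j$ are primitive for the Whitney sum. They satisfy $s_{2j}=s_j^2$, and $s_j\equiv w_j$ modulo decomposables when $j$ is odd. Hence
\begin{equation}\label{generators}
H=\F[s_1,w_2,s_3,w_4,s_5,\dots].
\end{equation}
We have $\Sq^ts_j=\binom{j}{t}s_{j+t}$.

To describe all Steenrod operations, we use Milnor's coaction $\lambda$ \cite{MilnorSteenrod}. It is a ring homomorphism, it sends a class $x$ of degree $1$ to $\sum_i x^{2^i}\otimes\xi_i$ with $\xi_0=1$, and the coefficients of the monomials in $\xi_1,\xi_2,\dots$ in $\lambda(z)$ span $Az$. Let $D(j)$ be the set of powers of $2$ occurring in the binary expansion of $j$. Then
\begin{equation}\label{coaction}
\lambda(s_j)=\sum_J s_J\otimes\gamma_{j,J},\qquad\text{where}\qquad
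\sum_J\gamma_{j,J}\,x^J=\prod_{d\in D(j)}\Big(\sum_{i\geq 0}\xi_i^d\,x^{2^id}\Big).
\end{equation}
A sum of $r$ powers of $2$ has at most $r$ nonzero binary digits, with equality only when the summands are distinct. Expanding the product therefore gives:

\begin{lemma}\label{digits lemma}
We have $\gamma_{j,J}=0$ unless $J\geq j$ and $|D(J)|\leq|D(j)|$. If $|D(J)|=|D(j)|$, then
\[ \gamma_{j,J}=\sum_f\ \prod_{d\in D(j)}\xi^{\,d}_{\log_2(f(d)/d)},\]
where $f$ runs over the bijections $D(j)\to D(J)$ with $f(d)\geq d$ for all $d$.
\end{lemma}

\subsection{Review of the space $\Omega^2S^3$}
Write $P=\Omega^2S^3$, and let $\eta\colon P\to BO$ be the double loop map extending the generator of $\pi_1BO$.

\begin{theorem}[Mahowald \cite{Mahowald}]\label{mahowald thm}
The Thom class $U_\eta\colon P^\eta\to H\F$ is an equivalence of spectra.
\end{theorem}

The Pontryagin ring $H_*(P)$ is a polynomial algebra with one generator in each degree $2^i-1$, $i\geq1$ \cite{KudoAraki}. We need two consequences.

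\begin{lemma}\label{P lemma}
Every element of positive degree in $H^*(P)$ has square zero. If $j+1$ is not a power of $2$, then $\eta^*s_j=0$.
\end{lemma}
\begin{proof}
The dual of the squaring map of $H^*(P)$ is a ring endomorphism of $H_*(P)$ which vanishes in odd degrees. All the generators have odd degree, so it vanishes in all positive degrees.

Since $\eta$ is an $H$-map, $\eta^*s_j$ is primitive, and so it annihilates the decomposables of $H_*(P)$. If $j+1$ is not a power of $2$, every element of $H_j(P)$ is decomposable.
\end{proof}

\subsection{Review of cup-one products and the fibers of maps out of $BT$}
Steenrod's product $\cup_1$ on singular cochains satisfies
\begin{align}
\label{cup1} \delta(u\cup_1v)&=\delta u\cup_1v+u\cup_1\delta v+uv+vu,\\
\label{hirsch} (uv)\cup_1w&=u(v\cup_1w)+(u\cup_1w)v.
\end{align}
The second identity is Hirsch's formula \cite{Hirsch}. If $\alpha$ is a cocycle of degree $p$, then $\alpha\cup_1\alpha$ represents $\Sq^{p-1}[\alpha]$.

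\begin{theorem}[Gugenheim--May \cite{GM}]\label{gm thm}
Let $T$ be a torus. Let $Y$ be a simply connected space such that $H^*(Y)$ is a polynomial algebra of finite type, and let $F$ be the homotopy fiber of a map $f\colon BT\to Y$. Then the Eilenberg--Moore spectral sequence for $H^*(F)$ collapses. In particular, the kernel of $H^*(BT)\to H^*(F)$ is the ideal generated by $f^*\widetilde H^*(Y)$.
\end{theorem}

We recall the argument, to make clear that nothing is assumed about the Steenrod operations in $H^*(Y)$. Its main input, proved in \cite[Section 4]{GM}, is a map of differential graded algebras $g\colon C^*(BT)\to H^*(BT)$ which induces the identity in cohomology and annihilates all $\cup_1$-products.

Choose cocycles $\alpha_1,\alpha_2,\dots$ representing polynomial generators of $H^*(Y)$. For a nonempty set $E=\{i_1<\dots<i_r\}$, let $\alpha_E=(\cdots(\alpha_{i_1}\cup_1\alpha_{i_2})\cdots)\cup_1\alpha_{i_r}$. By \eqref{cup1} and \eqref{hirsch}, $\delta\alpha_E$ is the sum of the products $\alpha_{E'}\alpha_{E''}$ over all ordered decompositions of $E$ into two nonempty subsets. So the formula
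\[ du_E=\sum_{\varnothing\neq E'\subseteq E}\alpha_{E'}\,u_{E\setminus E'}\]
defines a differential on the free $C^*(Y)$-module with basis $\{u_E\}$, where now $E$ may be empty. This module resolves $\F$, because filtering it by $|E|$ yields the Koszul complex of $H^*(Y)$.

By the Eilenberg--Moore theorem, its base change to $C^*(BT)$ computes $H^*(F)$, and the map from $H^*(BT)$ is multiplication by $u_\varnothing$. Further base change along $g$ preserves cohomology and kills $\alpha_E$ for $|E|\geq2$. What remains is the Koszul complex of the elements $f^*[\alpha_i]$ of $H^*(BT)$, and the theorem follows.

By Serre's calculation \cite{Serre}, the theorem applies when $Y$ is a finite type product of spaces $K(\F,m)$ with $m\geq 2$. The polynomial generators are then Steenrod operations on the fundamental classes.

\section{Killing squares}\label{squares section}

\subsection{Rigid classes}
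Let $\mu\colon BO\times P\to BO$ classify the sum of the universal bundle and $\eta$.

\begin{definition}\label{rigid def}
A class $c\in H$ is {\em rigid} if $\mu^*c=c\otimes1$.
\end{definition}

The rigid classes form a subring of $H$ which is closed under Steenrod operations.

\begin{lemma}\label{rigid examples}
Every square is rigid. The class $s_j$ is rigid if $j+1$ is not a power of $2$.
\end{lemma}
\begin{proof}
For any $c$ we have $\mu^*c=c\otimes1+\sum c'\otimes c''$ with each $c''$ of positive degree. Square this equation and apply Lemma \ref{P lemma}. For the second claim, apply the same lemma to $\mu^*s_j=s_j\otimes1+1\otimes\eta^*s_j$.
\end{proof}

Theorem \ref{mahowald thm} identifies $H_n(X)$ with $\pi_n(X\wedge P^\eta)$, naturally in the spectrum $X$. The map of Thom spectra induced by $\mu$ therefore gives a homomorphism
\[ \rho\colon H_n(MO)=\pi_n(MO\wedge P^\eta)\longrightarrow\pi_n(MO).\]
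The Hurewicz map $h$ is induced by the inclusion of the base point of $P$, and $\mu$ is the identity on $BO\times\{*\}$. Hence $\rho\circ h$ is the identity.

\begin{proposition}\label{realization prop}
Let $S$ be a set of rigid classes. An $n$-manifold $M$ is cobordant to a manifold on which $S$ vanishes if and only if $z[M]=0$ for all $z\in K_S$ of degree $n$.
\end{proposition}
\begin{proof}
The condition is necessary by the definition of $K_S$. Suppose that it holds. Let $\xi$ be the pullback of the universal bundle to $B_S$, and let $MB_S$ be its Thom spectrum. The class $h(M)$ annihilates the kernel of $H^n(MO)\to H^n(MB_S)$. By linear duality, it is the image of an element
\[ y\in H_n(MB_S)=\pi_n(MB_S\wedge P^\eta).\]
Now $MB_S\wedge P^\eta$ is the Thom spectrum of $\xi\times\eta$ over $B_S\times P$. So $y$ is represented by a manifold $N$ with a map $f\colon N\to B_S\times P$, such that the normal bundle of $N$ is $f^*(\xi\times\eta)$. The cobordism class of $N$ is $\rho(h(M))=[M]$. For $c\in S$, rigidity gives $c(N)=f^*(c(\xi)\otimes1)=0$.
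\end{proof}

The next lemma goes in the other direction: it produces manifolds with prescribed characteristic numbers.

\begin{lemma}\label{construction lemma}
Let $S$ be a set of rigid classes, and let $y\in H_n(MO)$ annihilate $I_SU$. Let $M$ be a manifold representing $\rho(y)$.
\begin{enumerate}
\item Every element of $S$ is numerically trivial on $M$.
\item If $q\in H^n(BO)$ satisfies $\mu^*q\equiv q\otimes1$ modulo $I_S\otimes H^*(P)$, then $q[M]=\langle qU,y\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $y$ as a map $S^n\to MO\wedge P^\eta$, and let $\ell$ be the linear functional that it induces on $H^*(MO\wedge P^\eta)$. For $z\in H$ we have
\[ z[M]=\ell\big(\mu^*z\cdot(U\otimes U_\eta)\big)\qquad\text{and}\qquad \ell(zU\otimes U_\eta)=\langle zU,y\rangle.\]

We claim that $\ell$ annihilates $I_SU\otimes H^*(P^\eta)$. By Theorem \ref{mahowald thm}, this space is spanned by the elements $zU\otimes\theta U_\eta$ with $z\in I_S$ and $\theta\in A$ homogeneous. If $\theta=1$, such an element is annihilated by hypothesis. If $\deg\theta>0$, the Cartan formula gives
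\[ zU\otimes\theta U_\eta=\theta(zU\otimes U_\eta)+\sum\theta'(zU)\otimes\theta''U_\eta,\qquad\deg\theta''<\deg\theta.\]
The first term is annihilated because the source of $y$ is a sphere. The others are annihilated by induction on $\deg\theta$, since $I_SU$ is an $A$-submodule of $HU$. This proves the claim.

Part (2) follows at once. Part (1) follows because $\mu^*(cu)=(c\otimes1)\,\mu^*u$ lies in $I_S\otimes H^*(P)$ for $c\in S$ and $u\in H$.
\end{proof}

\begin{theorem}\label{criterion thm}
A set $S$ of rigid classes can be killed in all dimensions $\leq n$ if and only if $I_S$ and $K_S$ agree in degrees $\leq n$.
\end{theorem}
\begin{proof}
If the ideals agree in degrees $\leq n$, combine Lemma \ref{wu lemma} with Proposition \ref{realization prop}.

Otherwise, choose a homogeneous $q\in K_S\setminus I_S$ of least degree $d\leq n$. Write $\mu^*q=q\otimes1+\sum q'\otimes q''$, where the $q''$ are linearly independent and have positive degree. By rigidity, $S$ vanishes on the bundle $\xi\times\eta$ over $B_S\times P$, so $q$ does too. Hence each $q'$ lies in $K_S$, and then in $I_S$ by the minimality of $d$.

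Choose $y\in H_d(MO)$ which annihilates $I_SU$ and has $\langle qU,y\rangle=1$. Lemma \ref{construction lemma} gives a $d$-manifold $M$ on which $S$ is numerically trivial and for which $q[M]=1$. Since $q\in K_S$, this manifold is not cobordant to one on which $S$ vanishes.
\end{proof}

\subsection{The consequences of the vanishing of squares}

\begin{proposition}\label{kernel prop}
If $S$ is a set of squares, then $K_S=I_S$.
\end{proposition}
\begin{proof}
Let $z\in K_S$ be homogeneous, and choose $r\geq\max(1,\deg z)$. Put $V=O(1)^r$ and $T=U(1)^r$. The inclusion $V\subset T$ induces
\[ H^*(BT)=\F[t_1,\dots,t_r]\longrightarrow H^*(BV)=\F[x_1,\dots,x_r],\qquad t_i\longmapsto x_i^2.\]
Each element of $S$ is a square $c^2$, and $c$ restricts to a polynomial $c(x_1,\dots,x_r)$ on $BV$. The class $\hat c=c(t_1,\dots,t_r)\in H^*(BT)$ has the same image in $H^*(BV)$ as $c^2$.

Let $F$ be the homotopy fiber of the map $BT\to Y_S$ defined by the classes $\hat c$. By Theorem \ref{gm thm}, the kernel of $H^*(BT)\to H^*(F)$ is the ideal $\hat I$ generated by the classes $\hat c$ and their Steenrod operations.

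Let $F'\to F$ be the pullback of the bundle $BV\to BT$, whose fiber is $T/V$. The squarefree monomials in the $x_i$ restrict to a basis of $H^*(T/V)$. By the Leray--Hirsch theorem they form a basis of $H^*(F')$ over $H^*(F)$, as well as of $H^*(BV)$ over $H^*(BT)$. The kernel of $H^*(BV)\to H^*(F')$ is therefore
\[ \hat I\cdot H^*(BV)=I_S\cdot H^*(BV).\]
The set $S$ vanishes on the bundle $F'\to BV\to BO$, so $z$ vanishes on it too. Hence the restriction of $z$ to $BV$ lies in $I_S\cdot H^*(BV)$.

Finally, $H^*(BV)$ is a free module over the ring $H^*(BO(r))$ of symmetric polynomials, with a basis containing $1$. So the restriction of $z$ to $BO(r)$ lies in $I_S\cdot H^*(BO(r))$. The map $H\to H^*(BO(r))$ is bijective in degrees $\leq r$, and we conclude that $z\in I_S$.
\end{proof}

\begin{theorem}\label{squares thm}
Every set of squares of characteristic classes can be killed in every dimension.
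\end{theorem}
\begin{proof}
Squares are rigid by Lemma \ref{rigid examples}. Apply Theorem \ref{criterion thm} and Proposition \ref{kernel prop}.
\end{proof}

\begin{corollary}\label{representative cor}
Every manifold $M$ is cobordant to a manifold $N$ such that, for every characteristic class $c$, we have $c(N)^2=0$ if and only if $c^2$ is numerically trivial on $M$. If $c^h$ is numerically trivial on $M$, then $c(N)^{h+1}=0$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{squares thm} to the set of all squares that are numerically trivial on $M$. If $c^h$ is numerically trivial, then so is $c^{h+1}$, and one of these two classes is a square.
\end{proof}

\begin{corollary}\label{poincare cor}
Let $S$ be a set of squares, and let $J_n\subseteq\pi_nMO$ consist of the classes that contain a manifold on which $S$ vanishes. Then $J_n$ is a subgroup, and
\[ \sum_{n\geq0}(\dim J_n)\,t^n=\Big(\sum_{n\geq0}\dim(H/I_S)_n\,t^n\Big)\prod_{i\geq1}\big(1-t^{2^i-1}\big).\]
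\end{corollary}
\begin{proof}
Put $Q=HU/I_SU$. By Propositions \ref{realization prop} and \ref{kernel prop} and Thom's theorem, $J_n$ is dual to the degree $n$ part of $\F\otimes_AQ$. The ideal $I_S$ is generated by rigid classes, so $\mu$ induces an $A$-linear map $Q\to Q\otimes H^*(P^\eta)$. Restriction to the base point of $P$ splits this map, and its target is a free $A$-module by Theorem \ref{mahowald thm}. Thus $Q$ is projective and bounded below, hence free. It remains to divide its Poincar\'e series by that of $A$.
\end{proof}

For instance, if $S$ is the set of all squares, then $H/I_S$ is the exterior algebra on the $w_i$. The series is then the product of the factors $(1-t^i)^{-1}$ over the odd $i$ such that $i+1$ is not a power of $2$. This is also the Poincar\'e series of the unoriented Lagrangian cobordism ring, calculated by Audin \cite{Audin}.

\subsection{Power sums}
Theorem \ref{criterion thm} also applies to some classes that are not squares.

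\begin{proposition}\label{power sum prop}
Let $S$ be a set of classes $s_j$, such that no $j+1$ is a power of $2$. Then $S$ can be killed in every dimension.
\end{proposition}
\begin{proof}
By Lemma \ref{rigid examples} and Theorem \ref{criterion thm}, we must show that $K_S=I_S$. The space $Y_S$ is simply connected. By \eqref{coaction}, each of Serre's polynomial generators $g$ of $H^*(Y_S)$ maps either to zero or to a power sum in $H$.

For each odd $i$ such that some $s_{2^ti}=s_i^{2^t}$ is the image of a generator, choose one such generator with $t$ minimal. The images of the chosen generators generate $I_S$, and they form a regular sequence by \eqref{generators}.

The $E_2$-page of the Eilenberg--Moore spectral sequence for $H^*(B_S)$ is the homology of the Koszul complex $H\otimes\Lambda(u_g)$. If $g$ was not chosen, then we can make $u_g$ a cycle by adding an $H$-multiple of some $u_{g'}$, with $g'$ chosen. So the $E_2$-page is $H/I_S$ tensored with an exterior algebra on classes in the $(-1)$-column. The spectral sequence is multiplicative \cite{Smith}, and elements of columns $0$ and $-1$ support no differentials. It therefore collapses, and $H/I_S$ injects into $H^*(B_S)$.
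\end{proof}

\section{A class that cannot be killed}

\subsection{A secondary relation}
The following lemma combines Hirsch's calculation of the Massey product $\langle a,b,a\rangle$ with the usual juggling formula. We give the cochains explicitly.

\begin{lemma}\label{secondary lemma}
Let $X$ be a space, let $a\in H^p(X)$ with $p\geq1$, and let $b_0,b_1,b_2\in H^*(X)$ be homogeneous classes with $ab_0=ab_1=ab_2=0$. Then
\[ b_0b_1b_2\,\Sq^{p-1}a=0.\]
\end{lemma}
\begin{proof}
It suffices to show that $b_0b_1\Sq^{p-1}a$ is a multiple of $a$, since $ab_2=0$. Let $\alpha,\beta_0,\beta_1$ be cocycles representing $a,b_0,b_1$. Choose cochains $u$ and $v$ with
\[ \delta u=\alpha\beta_0,\qquad\delta v=\beta_1\alpha,\]
and put $u'=u+\beta_0\cup_1\alpha$. By \eqref{cup1} we have $\delta u'=\beta_0\alpha$. By \eqref{cup1} and \eqref{hirsch},
\begin{align*}
\delta(u\cup_1\alpha)&=\alpha(\beta_0\cup_1\alpha)+(\alpha\cup_1\alpha)\beta_0+u\alpha+\alpha u\\
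&=(\alpha\cup_1\alpha)\beta_0+u\alpha+\alpha u'.
\end{align*}
Multiply on the left by $\beta_1$, and add the equation $\delta(vu')=\beta_1\alpha u'+v\beta_0\alpha$. The result is
\[ \beta_1(\alpha\cup_1\alpha)\beta_0=(\beta_1u+v\beta_0)\,\alpha+\delta\big(\beta_1(u\cup_1\alpha)+vu'\big).\]
The left side represents $b_0b_1\Sq^{p-1}a$. The cochain $\beta_1u+v\beta_0$ is a cocycle, since both summands have coboundary $\beta_1\alpha\beta_0$.
\end{proof}

\subsection{The example}
Fix $e=0$, or $e=2^L$ with $L\geq10$. Put
\[ d_0=2,\qquad d_1=8,\qquad d_2=32,\qquad j=1+d_0+d_1+d_2+e=43+e,\]
and put $m_i=43+2^{7+i}$, so that $m_0=171$, $m_1=299$ and $m_2=555$. Define
\[ c=s_j\,s_{m_0},\qquad q=s_{2j-1}\,s_{m_0}\,s_{m_1}\,s_{m_2}.\]
The degree of $c$ is $k=j+171$, and the degree of $q$ is $2j+1024=2k+682$. Both classes are rigid, by Lemma \ref{rigid examples}. We write $I_c$ and $K_c$ for the ideals attached to $S=\{c\}$, and we will show that $q$ lies in $K_c$ but not in $I_c$.

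\begin{lemma}\label{q in K}
The class $q$ lies in $K_c$.
\end{lemma}
\begin{proof}
We first claim that, for $i=0$ and $i=1$,
\[ \Sq^{2^{7+i}}(s_js_{m_i})=s_js_{m_{i+1}}.\]
In the Cartan formula, the right side is the term $s_j\Sq^{2^{7+i}}s_{m_i}$. Consider any other term $\Sq^ts_j\cdot\Sq^{2^{7+i}-t}s_{m_i}$, so that $0<t\leq256$. By Lucas's theorem, the first factor is zero unless $D(t)\subseteq D(j)$, which forces $t\leq43$. In that case $43<2^{7+i}-t<2^{7+i}$. So $D(2^{7+i}-t)$ is not contained in $D(m_i)$, and the second factor is zero. This proves the claim.

Hence all three products $s_js_{m_i}$ vanish on any bundle on which $c$ vanishes. Since $j$ is odd, $\Sq^{j-1}s_j=s_{2j-1}$. Now apply Lemma \ref{secondary lemma} with $a=s_j$ and $b_i=s_{m_i}$.
\end{proof}

\begin{lemma}\label{q not in I}
There is a linear functional $y$ on $H$, supported in degree $2k+682$, such that $y(I_c)=0$ and $y(q)=1$.
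\end{lemma}
\begin{proof}
For $\epsilon=(\epsilon_0,\epsilon_1,\epsilon_2)\in\{0,1\}^3$, put
\[ J(\epsilon)=2j-1-\sum_{i=0}^2\epsilon_id_i,\qquad q_\epsilon=s_{J(\epsilon)}\prod_{i=0}^2s_{m_i+\epsilon_id_i}.\]
Each $q_\epsilon$ has the degree of $q$, and is a product of four distinct generators from the list \eqref{generators}. Let $y$ take the value $1$ on these eight monomials, and the value $0$ on all other monomials in the generators \eqref{generators}. Then $y(q)=y(q_{(0,0,0)})=1$.

The ideal $I_c$ is generated by the coefficients of $\lambda(c)=\lambda(s_j)\lambda(s_{m_0})$. By \eqref{coaction}, we must show that
\begin{equation}\label{the sum}
\sum_{J,J'}y(s_Js_{J'}u)\,\gamma_{j,J}\,\gamma_{m_0,J'}=0\qquad\text{in }\F[\xi_1,\xi_2,\dots]
\end{equation}
for every monomial $u$ in the generators \eqref{generators}.

Suppose that the term of \eqref{the sum} indexed by $(J,J')$ is nonzero. Each power sum is a power of one generator, so $s_Js_{J'}u=q_\epsilon$ for some $\epsilon$, and $J,J'$ are two of the four subscripts in $q_\epsilon$. By Lemma \ref{digits lemma}, $J$ cannot be one of the subscripts $m_i+\epsilon_id_i$:
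\begin{itemize}
\item if $e=0$, these have five nonzero binary digits, while $j$ has four,
\item and if $e\neq0$, these are at most $587$, which is less than $j$.
\end{itemize}
Hence, for some $i$,
\[ J=J(\epsilon),\qquad J'=m_i+\epsilon_id_i,\qquad u=\prod_{l\neq i}s_{m_l+\epsilon_ld_l}.\]
The three pairs $\{m_l,m_l+d_l\}$ are $\{171,173\}$, $\{299,307\}$ and $\{555,587\}$. They are disjoint, so $u$ determines $i$ and the two numbers $\epsilon_l$ with $l\neq i$. For this $u$, the sum \eqref{the sum} therefore reduces to two terms, one for $\epsilon_i=0$ and one for $\epsilon_i=1$.

We evaluate these terms with Lemma \ref{digits lemma}. The relevant sets of binary digits are as follows, with $e$ and $2e$ omitted if $e=0$:
\begin{align*}
D(j)&=\{1,\ d_0,\ d_1,\ d_2,\ e\},\\
D(J(\epsilon))&=\{1,\ (2-\epsilon_0)d_0,\ (2-\epsilon_1)d_1,\ (2-\epsilon_2)d_2,\ 2e\},\\
D(m_0)&=\{1,\ d_0,\ d_1,\ d_2,\ 2^7\},\\
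D(m_i+\epsilon_id_i)&=\{1,\ (1+\epsilon_i)d_i,\ 2^{7+i}\}\cup\{d_l:l\neq i\}.
\end{align*}
The ratio of any two consecutive elements of $\{d_0,d_1,d_2,e\}$, or of $\{d_0,d_1,d_2,2^7\}$, is at least $4$. Working down from the largest digit, we see that in each case the only bijection $f$ with $f(d)\geq d$ is the order-preserving one. Consequently
\[ \gamma_{j,J(\epsilon)}=\xi_1^{\,j-1-\epsilon_0d_0-\epsilon_1d_1-\epsilon_2d_2},\qquad
\gamma_{m_0,\,m_i+\epsilon_id_i}=\xi_i^{128}\,\xi_1^{\epsilon_id_i}.\]
The product of these two elements does not depend on $\epsilon_i$. So the two terms of \eqref{the sum} are equal, and they cancel.
\end{proof}

\begin{theorem}\label{counterexample thm}
There is a manifold $M$ of dimension $2k+682$ on which $c=s_{43+e}\,s_{171}$ is numerically trivial, but which is not cobordant to any manifold with $c=0$.
\end{theorem}
\begin{proof}
By the Thom isomorphism, the functional $y$ of Lemma \ref{q not in I} is an element of $H_{2k+682}(MO)$ which annihilates $I_cU$. Let $M$ represent $\rho(y)$. Since $c$ and $q$ are rigid, Lemma \ref{construction lemma} shows that $c$ is numerically trivial on $M$ and that $q[M]=1$. On the other hand, every manifold $N$ with $c(N)=0$ has $q(N)=0$, by Lemma \ref{q in K}. Such a manifold is not cobordant to $M$.
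\end{proof}

\begin{remark}
The manifold $M$ of Theorem \ref{counterexample thm} is cobordant to a manifold with $c^2=0$, by Theorem \ref{squares thm}. The obstruction in Lemma \ref{secondary lemma} is consistent with this. If $a$ is a square of positive degree $p$, then $p-1$ is odd, so $\Sq^{p-1}a=0$ and the lemma imposes no condition.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABP} D. W. Anderson, E. H. Brown, Jr., and F. P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. (2) \textbf{86} (1967).

\bibitem{Audin} M. Audin, \emph{Quelques calculs en cobordisme lagrangien}, Ann. Inst. Fourier (Grenoble) \textbf{35} (1985).

\bibitem{FCohen} F. R. Cohen, \emph{Braid orientations and bundles with flat connections}, Invent. Math. \textbf{46} (1978).

\bibitem{RCohen} R. L. Cohen, \emph{The geometry of $\Omega^2S^3$ and braid orientations}, Invent. Math. \textbf{54} (1979).

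\bibitem{GM} V. K. A. M. Gugenheim and J. P. May, \emph{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. \textbf{142} (1974).

\bibitem{Hirsch} G. Hirsch, \emph{Quelques propri\'et\'es des produits de Steenrod}, C. R. Acad. Sci. Paris \textbf{241} (1955).

\bibitem{HSV} R. S. Hoekzema, L. Stehouwer, and S. Vesel\'a, \emph{The Euler characteristic of $\mathrm{Pin}^{\pm}$ manifolds}, arXiv:2610.06747 (2026).

\bibitem{KudoAraki} T. Kudo and S. Araki, \emph{Topology of $H_n$-spaces and $H$-squaring operations}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{10} (1956).

\bibitem{Mahowald} M. Mahowald, \emph{Ring spectra which are Thom complexes}, Duke Math. J. \textbf{46} (1979).

\bibitem{MilnorSteenrod} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2) \textbf{67} (1958).

\bibitem{MilnorSpin} J. Milnor, \emph{On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds}, Topology \textbf{3} (1965).

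\bibitem{Papastavridis} S. Papastavridis, \emph{Killing characteristic classes by surgery}, Proc. Amer. Math. Soc. \textbf{58} (1976).

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring. I, II}, Ann. of Math. (2) \textbf{94} (1971).

\bibitem{Schochet} C. Schochet, \emph{A two-stage Postnikov system where $E_2\neq E_\infty$ in the Eilenberg--Moore spectral sequence}, Trans. Amer. Math. Soc. \textbf{157} (1971).

\bibitem{Serre} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953).

\bibitem{Smith} L. Smith, \emph{Homological algebra and the Eilenberg--Moore spectral sequence}, Trans. Amer. Math. Soc. \textbf{129} (1967).

\bibitem{Stong65} R. E. Stong, \emph{Cobordism and Stiefel--Whitney numbers}, Topology \textbf{4} (1965).

\bibitem{StongBook} R. E. Stong, \emph{Notes on cobordism theory}, Princeton University Press, 1968.

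\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954).

\bibitem{Wall} C. T. C. Wall, \emph{Determination of the cobordism ring}, Ann. of Math. (2) \textbf{72} (1960).

\end{thebibliography}

\end{document}
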